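\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The argument of Dirichlet $L$-functions and the maximum principle]{Conditional estimates on the argument of Dirichlet $L$-functions via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the generalized Riemann hypothesis, Zhao bounded the mean of the argument of Dirichlet $L$-functions to a large prime modulus. We derive his bound, with its error term and uniformly in the height, from one application of the maximum modulus principle. Neither the explicit formula nor extremal functions are needed. The same lemma gives an asymptotic formula for the mean square, and with it Zhao's result that for every $\beta>1/4$ a positive proportion of the family has a zero within $\beta$ average spacings of the central point.
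\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a large prime, let $T>0$, and let $\chi$ run over the $q-2$ non-principal characters modulo $q$. We write $\E$ for the average over these characters and put $\|Z\|=\E[|Z|^2]^{1/2}$. The generalized Riemann hypothesis (GRH) is assumed throughout, so $\log L(s,\chi)$ continues analytically from its Dirichlet series to $\sigma>1/2$, where $s=\sigma+it$. Set
\[
S(T,\chi):=\frac1\pi\lim_{\sigma\to1/2^+}\Im\log L(\sigma+iT,\chi),\qquad \wt S(T,\chi):=S(T,\chi)+S(T,\ov\chi).
\]
At the ordinate of a zero this is the mean of the two one-sided limits in $T$, as is customary. Let $N(T,\chi)$ count the zeros $1/2+i\gamma_\chi$ with $|\gamma_\chi|\le T$, those at the endpoints with weight $1/2$. By the argument principle,
\begin{equation}\label{count}
N(T,\chi)=\int_{-T}^T\Omega_\chi(u)\md u+\wt S(T,\chi),\qquad
2\pi\Omega_\chi(u):=\log\frac q\pi+\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{\delta_\chi+iu}{2}\Big),
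\end{equation}
where $\delta_\chi=(1-\chi(-1))/2$.

For bounded $T$, Titchmarsh \cite{Titch} showed under GRH that $\E[S(T,\chi)]=O(1)$, and Selberg \cite{Sel} removed the hypothesis. Zhao \cite[Theorem 1]{Zhao} obtained the following sharper form of Titchmarsh's estimate. Our main purpose is to give it a simpler proof.

\begin{theorem}\label{thm1}
Assuming GRH, uniformly in $q$ and $T>0$,
\[
\big|\E[\wt S(T,\chi)]\big|\le\frac12+\frac{\log(T+1)}{2\log(q\log(T+3))}
+O\left(\frac{\log q+\log(T+1)\log\log(q\log(T+3))}{(\log q)^2+(\log\log(T+3))^2}\right).
\]
\end{theorem}

Zhao follows Goldston and Gonek \cite{GG} and Carneiro, Chandee and Milinovich \cite{CCM}. He inserts the Beurling--Selberg majorant and minorant of $[-T,T]$ into Weil's explicit formula, and the constant $1/2$ comes from the solution of that extremal problem. We work directly with $F(s)=\E[\log L(s,\chi)]$. GRH bounds $\Re F'$ from below, and orthogonality makes $F$ small just to the right of $\sigma=1$. By Lemma~\ref{key}, these two facts force $|1-e^{cF}|<1$ for a suitable $c>0$, whence $|\Im F|<\pi/(2c)$. This gives the upper and lower bounds together, with the right constant. As in \cite{Zhao}, the Brun--Titchmarsh inequality is used to reach the stated error term.

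The same lemma, applied to weighted averages, determines the mean square.

\begin{theorem}\label{thm2}
Assume GRH, fix $N>0$, and put $M=\min\{\log\log q,\log(T\log q+1)\}$. For $T\le q^N$ we have $\|\wt S(T,\chi)\|=\sqrt M/\pi+O_N(1)$. In particular,
\begin{equation}\label{ms}
\E[\wt S(T,\chi)^2]\le\frac{2}{\pi^2}M+O_N(1).
\end{equation}
\end{theorem}

The bound \eqref{ms} is the second assertion of \cite[Theorem 2]{Zhao}. Moment asymptotics of this kind go back to Selberg \cite{Sel} and Fujii \cite{Fuj}. For $T\ll1/\log q$, Hiary and Zhao \cite[Theorem 3]{HZ} have an unconditional upper bound with the leading constant $1/\pi^2$.

Let $|\gamma_{\chi,0}|=\min|\gamma_\chi|$ and
\[
\mathcal P(\beta):=\liminf_{q\to\infty}\frac1{q-2}\#\Big\{\chi\ne\chi_0:\frac{|\gamma_{\chi,0}|\log q}{2\pi}<\beta\Big\}.
\]
Hughes and Rudnick \cite{HR} proved under GRH that $\mathcal P(\beta)>0$ for $\beta>0.633\ldots$. Zhao lowered the threshold to $1/2$ in \cite{Zhao0} and to $1/4$ in \cite{Zhao}. His Cauchy--Schwarz argument recovers the last result from our two theorems.

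\begin{corollary}\label{cor1}
Assuming GRH, there is an absolute constant $C$ such that for all $\beta>1/4$,
\[
\mathcal P(\beta)\ge\frac{(2\beta-1/2)^2}{(2\beta-1/2)^2+C\log(\beta+2)}.
\]
\end{corollary}

\begin{proof}
For $T=2\pi\beta/\log q$, formula \eqref{count} reads $N(T,\chi)=2\beta+\wt S(T,\chi)+o(1)$. So $N(T,\chi)$ has mean $m\ge2\beta-1/2-o(1)$ by Theorem~\ref{thm1} and variance $V\ll\log(\beta+2)$ by \eqref{ms}. By Cauchy--Schwarz it is non-zero for a proportion at least $m^2/(m^2+V)$ of the characters. To exclude zeros at exactly $\pm T$, apply this to $\beta'<\beta$ and let $\beta'\to\beta$.
\end{proof}

Both theorems are proved in full in Sections~\ref{prep} and \ref{proofs}. Two further inequalities of \cite{Zhao} have the Beurling--Selberg functions in their statements, and our method does not replace the explicit formula for them. We prove them for completeness in Section~\ref{further}, on which nothing else depends.

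\section{Preparations and lemmas}\label{prep}

A theorem of Marx \cite{Marx} and Strohh\"acker \cite{Str} can be phrased as follows: if $f$ is analytic in the unit disc, $f(0)=0$ and $\Re zf'(z)<1/2$, then $|1-e^f|<1$. We need a version for a strip. Its proof uses the idea of Jack's lemma \cite{Jack}, which is to examine a logarithmic derivative at a point of maximum modulus.

\begin{lemma}\label{key}
Let $A>0$ and $0<h<1$, and let $f$ be analytic for $\Re z>0$. Suppose that for all real $y$,
\begin{enumerate}
\item[(i)] $\Re f'(x+iy)\ge-A-|y|$ for $0<x\le h$;
\item[(ii)] $|f(h+iy)|\le e^{-2hA-8}$.
\end{enumerate}
Then $|\Im f(x)|<\pi/2$ for $0<x\le h$.
\end{lemma}

\begin{proof}
Put $v=1-e^f$. It suffices to show that $|v|<1$ on $(0,h]$, for then $\cos\Im f$ does not vanish there, while $|\Im f(h)|<1$. Let $K=2A+7$. By (ii) we have $|v(h+iy)|\le(2/e)e^{-hK}$, so we may fix $H\in(h,1)$ with $|v(h+iy)|\le e^{-HK}$ for all $y$.

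Suppose that $|v(x_0)|\ge1$ for some $x_0\in(0,h)$. On the strip $x_0\le x\le h$ consider
\[
G(z)=v(z)\,e^{-K(H-z)+(H-z)^3/3},\qquad |G(x+iy)|=|v(x+iy)|\,e^{-d(K+y^2)+d^3/3},
\]
where $d=H-x\in[H-h,1)$. Integrating (i) from $x$ to $h$ gives $\Re f\le1+A+|y|$, so $G\to0$ uniformly as $|y|\to\infty$. On the right edge, $|G|\le e^{-HK}<|G(x_0)|$. Hence $|G|$ attains its maximum at a point $z_0=x_0+iy$ of the left edge.

At $z_0$ write $\omega=1/v$ and $v'/v=-(k+i\theta)$ with $k,\theta$ real. The relations $|G(z_0)|\ge|G(x_0)|$, $\partial_y\log|G|=0$ and $\partial_x\log|G|\le0$ give, respectively,
\[
|\omega|\le e^{-dy^2},\qquad\theta=2dy,\qquad k\ge K+y^2-d^2\ge2A+6+y^2.
\]
Now $-f'=v'/(1-v)=(k+i\theta)/(1-\omega)$. With $r=1/|1-\omega|$ we have $2\Re\frac1{1-\omega}=1+(1-|\omega|^2)r^2$, and therefore
\[
-\Re f'(z_0)\ge\frac k2+\Big(\frac k2(1-|\omega|^2)r^2-|\theta|r\Big).
\]
The bracket is non-negative if $y=0$. Otherwise $1-|\omega|^2\ge2dy^2/(1+2dy^2)$, and minimizing over $r$ shows that the bracket is at least $-d(1+2dy^2)/k\ge-2$. Thus $-\Re f'(z_0)\ge A+1+y^2/2>A+|y|$, contrary to (i).
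\end{proof}

The next lemma is classical, and it is all that we need to know about the zeros.

\begin{lemma}\label{had}
Assuming GRH, for $1/2<\sigma\le2$ and real $y$,
\[
\Re\frac{L'}{L}(\sigma+iT+iy,\chi)\ge-\frac12\log\big(q(T+3)\big)-\frac12\log(1+|y|)-O(1).
\]
\end{lemma}

\begin{proof}
The Hadamard product gives (see \cite[Chapter 12]{Dav})
\[
\Re\frac{L'}{L}(s,\chi)=\sum_\rho\Re\frac1{s-\rho}-\frac12\log\frac q\pi-\frac12\Re\frac{\Gamma'}{\Gamma}\Big(\frac{s+\delta_\chi}2\Big).
\]
Discard the sum, whose terms are positive, and apply Stirling's formula.
\end{proof}

Finally, orthogonality of characters gives
\begin{equation}\label{orth}
|\E[\chi(n)]|\le\mathbf 1_{n\equiv1\bmod q}+\frac1{q-2},\qquad
\Big\|\sum_{n\le q}c_n\chi(n)\Big\|^2\le2\sum_{n\le q}|c_n|^2.
\end{equation}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{proofs}

\subsection{Proof of Theorem~\ref{thm1}}
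Put
\[
\cL=\log\big(q(T+3)\big),\qquad\ell=\log\big(q\log(T+3)\big),\qquad\lambda=\log(q\cL/\ell),\qquad X=(q\cL/\ell^2)^2.
\]
Then $\log q\le\ell\le\cL$ and $\max\{\log q,\ell-\log\ell\}\le\lambda\le\ell+1$, so $3\ell/2\le\log X\le2\ell$. Let $F(s)=\E[\log L(s,\chi)]$. For $\sigma>1$ it equals $\sum_{n\ge2}a_nn^{-s}$ with $a_n=\E[\chi(n)]\Lambda(n)/\log n$. Let $P(s)$ be the part of this series with $n\le X$. By \eqref{orth},
\begin{equation}\label{triv}
\sum_{n\le X}\frac{|a_n|}{\sqrt n}\le\sum_{1\le j\le X/q}\frac1{\sqrt{jq}}+\frac1{q-2}\sum_{n\le X}\frac1{\sqrt n}\ll\frac{\sqrt X}{q}.
\end{equation}
Hence $P(s)\ll\cL/\ell^2$ and $P'(s)\ll\cL/\ell$ for $\sigma\ge1/2$.

The Brun--Titchmarsh inequality \cite{MV2} states that $\pi(x;q,1)\le2x/((q-1)\log(x/q))$ for $x>q$. Up to $x$ there are $O(x/\log x)$ primes and $O(\sqrt x/\log x)$ higher prime powers. So $\sum_{n\le x}|a_n|\ll(x/q+\sqrt x)/\ell$ for $x\ge X$, and by partial summation
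\begin{equation}\label{tail}
F(s)-P(s)\ll\frac1q+\frac1{\ell\sqrt X}\ll\frac1q\qquad\text{on the line }\sigma=1+\frac1\ell.
\end{equation}

For a large constant $C$, take
\[
f(z)=\frac{2(\lambda-C)}{\cL}\,(F-P)\Big(\frac12+iT+z\Big),\qquad h=\frac12+\frac1\ell.
\]
The factor in front lies between $0$ and $3\ell/\cL\le3$. By Lemma~\ref{had} and the bound on $P'$, condition (i) of Lemma~\ref{key} holds with $A=\lambda-C+O(1)$, and then $2hA\le\lambda-C+O(1)$. By \eqref{tail}, $f(h+iy)\ll\ell/(q\cL)=e^{-\lambda}$. These implied constants do not depend on $C$, so (ii) holds once $C$ is large enough. Letting $x\to0^+$ in the conclusion of the lemma, we obtain
\[
\big|\E[\wt S(T,\chi)]\big|=\frac2\pi\lim_{\sigma\to1/2^+}|\Im F(\sigma+iT)|\le\frac{\cL}{2(\lambda-C)}+O\Big(\frac{\cL}{\ell^2}\Big)=\frac{\cL}{2\lambda}+O\Big(\frac{\cL}{\ell^2}\Big).
\]
Finally,
\[
\frac{\cL}{2\lambda}\le\frac12+\frac{\log(T+3)}{2(\ell-\log\ell)}=\frac12+\frac{\log(T+1)}{2\ell}+O\Big(\frac{\cL+\log(T+1)\log\ell}{\ell^2}\Big).
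\]
Since $\cL\ll\log q+\log(T+1)$ and $\ell^2\ge(\log q)^2+(\log\log(T+3))^2$, the theorem follows. \qed

\begin{remark}
The polynomial $P$ and the prime counts serve only to refine the error term. With $P=0$, the trivial bound $F(s)\ll\ell/q$ on $\sigma=1+1/\ell$ allows $C=\log\ell+O(1)$. This already gives $|\E[\wt S(T,\chi)]|\le\cL/(2\ell)+O(\cL\log\ell/\ell^2)$, which suffices for Corollary~\ref{cor1}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm2}}
Let
\[
P(s,\chi)=\sum_{2\le n\le\sqrt q}\frac{\Lambda(n)\chi(n)}{n^s\log n},\qquad r(\chi)=\pi S(T,\chi)-\Im P(\tfrac12+iT,\chi).
\]
For weights $w(\chi)\ge0$ with $\|w\|=1$, put $g(z)=\E[w(\chi)(\log L-P)(\frac12+iT+z,\chi)]$. By \eqref{orth}, $\|P'(s,\chi)\|\ll\log q$ for $\sigma\ge1/2$. So Lemma~\ref{had} and Cauchy--Schwarz give $\Re g'(x+iy)\ge-B\log q-|y|$ for $0<x\le3/4$, with some $B=B(N)\ge1$. Trivially $g(3/4+iy)\ll q^{-1/8}$. Lemma~\ref{key} therefore applies to $g/(16B)$ with $h=3/4$ and $A=\frac1{16}\log q$, and it yields $|\E[wr]|\le8\pi B$. Taking $w$ proportional to the positive and negative parts of $r$ in turn, we find $\|r\|\ll_N1$.

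Let $b_n=\Lambda(n)\sin(T\log n)/(\sqrt n\log n)$. Adding the approximations for $\chi$ and $\ov\chi$ gives
\[
\pi\|\wt S(T,\chi)\|=\Big\|\sum_{2\le n\le\sqrt q}b_n\big(\chi(n)+\ov\chi(n)\big)\Big\|+O_N(1)=\Big(2\sum_{2\le n\le\sqrt q}b_n^2\Big)^{1/2}+O_N(1).
\]
The last step is orthogonality: the residues $n^{\pm1}\bmod q$ are all distinct, and omitting $\chi_0$ changes the mean square by $O(q^{-1/2})$. By Mertens' estimates,
\begin{equation}\label{zeta}
\begin{split}
2\sum_{2\le n\le\sqrt q}b_n^2&=\sum_{p\le\sqrt q}\frac{1-\cos(2T\log p)}p+O(1)\\
&=\log\log q-\log\Big|\zeta\Big(1+\frac1{\log q}+2iT\Big)\Big|+O(1).
\end{split}
\end{equation}
For $T\le1$ this is $M+O(1)$, because $|\zeta(s)|\asymp1/|s-1|$ in that range. For $T>1$ it is $M+O_N(\log M)$ by Littlewood's conditional bound (see \cite[Section 13.2]{MV})
\begin{equation}\label{little}
|\log\zeta(\sigma+it)|\le\log\log\log(|t|+16)+O(1)\qquad(\sigma\ge1,\ |t|\ge1).
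\end{equation}
This proves the asymptotic formula, and \eqref{ms} follows from $(a+b)^2\le2a^2+2b^2$. \qed

\section{Further remarks}\label{further}

Here we prove the first assertion of \cite[Theorem 2]{Zhao} and the explicit proportion in \cite[Corollary 2]{Zhao}. We follow Zhao's argument and supply some extra details, which are identified at the end.

Let $R^\pm=R^\pm_{\Delta,T}$ be the Beurling--Selberg majorant and minorant of $[-T,T]$. By \cite{Vaa} they are even entire functions of exponential type $2\pi\Delta$. With $\Phi(x)=(\frac{\sin\pi x}{\pi x})^2$ and $J(v)=\pi v(1-v)\cot\pi v+v$, they satisfy
\begin{gather}
0\le\pm\big(R^\pm-\mathbf 1_{[-T,T]}\big)(x)\le\Phi(\Delta(x+T))+\Phi(\Delta(x-T)),\label{R1}\\
\wh{R^\pm}(u)=J\Big(\frac u\Delta\Big)\frac{\sin2\pi Tu}{\pi u}\pm\frac1\Delta\Big(1-\frac u\Delta\Big)\cos2\pi Tu\qquad(0\le u\le\Delta),\label{R2}
\end{gather}
and $\wh{R^\pm}(u)=0$ for $u\ge\Delta$. As in \cite{Zhao} we assume $\Delta\gg\log q$. From now on $X=e^{2\pi\Delta}$.

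\begin{theorem}\label{thm3}
Assume GRH and let $I=\int_{\log2/2\pi}^\Delta u\big(\wh{R^+}(u)^2+\wh{R^-}(u)^2\big)\md u$. Then
\begin{multline*}
\E[\wt S(T,\chi)^2]\le2\Big(\frac{\log(q(T+1))}{2\pi\Delta}\Big)^2+2\Big\lceil\frac Xq\Big\rceil I\\
+O\bigg(\Big\lceil\frac Xq\Big\rceil\min\{1,T^2+\Delta^{-2}\}+\frac X{q\sqrt\Delta}+\frac{\log(q(T+1))}\Delta\Big(\frac1\Delta+\frac{\sqrt X}q\Big)\bigg).
\end{multline*}
\end{theorem}

\begin{proof}
Put $c_n^\pm=\frac{\Lambda(n)}{\pi\sqrt n}\wh{R^\pm}(\frac{\log n}{2\pi})\ll\frac{\Lambda(n)}{\sqrt n\log n}$. The explicit formula \cite[Theorem 5.12]{IK} states that
\[
\sum_{\gamma_\chi}R^\pm(\gamma_\chi)=\int_{-\infty}^\infty R^\pm(u)\Omega_\chi(u)\md u-\sum_{n\le X}c_n^\pm\Re\chi(n).
\]
We have $2\pi\Omega_\chi(u)\le\log(q(T+1))+\log(1+||u|-T|)+O(1)$. So \eqref{count}, \eqref{R1} and $\wh{R^\pm}(0)=2T\pm1/\Delta$ give
\[
U^-\le\wt S(T,\chi)\le U^+,\qquad U^\pm=\pm D-\sum_{n\le X}c_n^\pm\Re\chi(n),\qquad D=\frac{\log(q(T+1))+O(1)}{2\pi\Delta},
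\]
with $D$ independent of $\chi$. As in \eqref{triv}, $\E[U^\pm]=\pm D+O(\sqrt X/q)$.

For $q\nmid mn$ we have $2\E[\Re\chi(m)\Re\chi(n)]=\mathbf 1_{m\equiv n}+\mathbf 1_{mn\equiv1}+O(1/q)$, the congruences being modulo $q$. Since $\sum|c_n^\pm|\ll\sqrt X/\Delta$, the $O(1/q)$ and the pairs $m\equiv n$ with $m\ne n$ contribute $O(X/(q\Delta))$ to $\E[(U^\pm)^2]$. Each value $j=mn\equiv1$ contributes $O(j^{-1/2})$, so those with $j\le X^2/\Delta$ give $O(X/(q\sqrt\Delta))$.

For larger $j$, both $m$ and $n$ exceed $X^{1/4}$. By Selberg's sieve \cite[Chapter 3]{HaRi}, only $O(x/(q\log z)+z^2)$ integers $j\le x$ with $j\equiv1$ have no prime factor below $z\ge2$. So $O(X^2/(q\Delta)+\sqrt X)$ such $j$ arise from two primes, and trivially $O(\sqrt X(X/q+1))$ involve a higher prime power. Each contributes $O(\sqrt\Delta/X)$. With $\Sigma=\frac12\sum_n\big((c_n^+)^2+(c_n^-)^2\big)$, we conclude that
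\begin{equation}\label{U}
\E[\wt S(T,\chi)^2]\le\E[(U^+)^2+(U^-)^2]\le2D^2+\Sigma+O\Big(\frac{D\sqrt X}q+\frac X{q\sqrt\Delta}+\frac1{\Delta^2}\Big).
\end{equation}

If $T\le1$, then $\wh{R^\pm}$ and its derivative are $O(T+1/\Delta)$ on $(0,\Delta)$ by \eqref{R2}. The prime number theorem gives $\sum_{n\le x}\Lambda(n)^2/n=\frac12\log^2x+\mathrm{const}+O(1/\log^2x)$. Partial summation then yields $\Sigma=2I+O(T^2+\Delta^{-2})$, as required.

If $T>1$, then \eqref{R2} gives $I=\pi^{-2}\log\Delta+O(1)$ and $c_n^\pm=\frac2\pi b_n+O(\frac{\Lambda(n)}{\Delta\sqrt n})$ for $n\le X$. Hence $\Sigma\le4I+O(1)$, which suffices when $X>q$.

There remains the case $T>1$, $X\le q$. Put $Y=-\frac2\pi\sum_{p\le q^{1/7}}b_p\Re\chi(p)$. By \eqref{orth}, $\|U^\pm\mp D-Y\|\ll1$, so $\|\wt S(T,\chi)\|\le\|D+|Y|\|+O(1)$. Let $\E_0$ average over all $q-1$ characters, and set $\mu=\E_0|Y|$ and $\nu^2=\E_0Y^2$. Up to order six, the moments of $Y$ under $\E_0$ are unchanged if the $\chi(p)$ are replaced by independent uniform points on the unit circle. Thus $\E_0Y^4\ge\frac32\nu^4$ and $\E_0Y^6\ll\nu^6$, and Cauchy--Schwarz gives
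\[
\tfrac12\nu^4\le\E_0\big[(|Y|-\mu)(|Y|+\mu)(Y^2-\nu^2)\big]\ll(\nu^2-\mu^2)^{1/2}\nu^3.
\]
So $\mu\le(1-\eta)\nu$ for an absolute $\eta>0$, and $\E_0[(D+|Y|)^2]\le(2-\eta)(D^2+\nu^2)$. By \eqref{zeta}, \eqref{little} and $\log(T+1)\ll D\Delta$, we have $\nu^2=I+o(D^2+I)$. As $I\to\infty$, it follows that $\E[\wt S(T,\chi)^2]\le2D^2+2I$ for large $q$.
\end{proof}

\begin{corollary}\label{cor2}
Assuming GRH, for all $\beta>1/4$,
\[
\mathcal P(\beta)\ge\frac{(2\beta-1/2)^2}{4\beta^2-2\beta+V_\beta},\qquad V_\beta=2+2\int_0^1u\Big(\wh{R^+_{1,\beta}}(u)^2+\wh{R^-_{1,\beta}}(u)^2\Big)\md u.
\]
\end{corollary}

\begin{proof}
Take $X=q$ and $T=2\pi\beta/\log q$, so that $R^\pm_{\Delta,T}(x)=R^\pm_{1,\beta}(\Delta x)$. The right side of \eqref{U} is then $V_\beta+o(1)$, and $\E[U^-]=-1+o(1)$. By Theorem~\ref{thm1}, some convex combination $Z$ of $U^-$ and $\wt S(T,\chi)$ has mean $-1/2+o(1)$. Since $U^-\le Z\le U^+$, we have $\E[Z^2]\le V_\beta+o(1)$. Since $Z\le\wt S(T,\chi)$, there is a constant $\varepsilon_q=o(1)$ with $W:=2\beta-\varepsilon_q+Z\le N(T,\chi)$. By Cauchy--Schwarz, $W$ is positive for a proportion at least $\E[W]^2/\E[W^2]$ of the characters. This gives the stated bound, and zeros at $\pm T$ are excluded as in Corollary~\ref{cor1}.
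\end{proof}

Three steps above have no counterpart in \cite{Zhao}. The sieve covers $X<q$, where a residue class can contain more than $X/q$ integers up to $X$. The case $T>1$ is treated separately because the term $\log|\zeta|$ in \eqref{zeta} is unbounded. Lastly, $Z$ replaces a minimization of $(2\beta+m)^2/(4\beta^2+4\beta m+V_\beta)$ over $|m|\le1/2$, whose minimum lies at $m=-1/2$ only when $V_\beta\ge\beta$.

\end{document}
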